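\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\Trivial}{\mathsf{Trivial}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Approximating binary longest common subsequence without edit distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

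\maketitle

\begin{abstract}
Using only zeros or only ones, one can recover half of the Longest Common Subsequence (LCS) of two binary strings. He and Li showed that, for every $\eps>0$, the factor $\frac12$ can be improved to $\frac12+\delta(\eps)$ in time $O(n^{1+\eps})$, even when the strings have different lengths. Their proof combines a structure lemma for strings with two earlier LCS algorithms, and it ultimately relies on constant-factor approximation of edit distance. We give a short, self-contained proof that needs none of these results. It also gives more: a deterministic $(\frac12+\delta)$-approximation in time $n\polylog n$, for an absolute constant $\delta>0$.

The proof recasts two matching strategies of Guruswami, He, and Li as properties of a single string that survive the insertion of bits. Both inputs inherit these properties from their unknown longest common subsequence, so the lengths and densities of the inputs play no role.
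\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In this paper, we give a simple proof that the trivial approximation of the Longest Common Subsequence (LCS) of two binary strings can be beaten in almost-linear time. We write $\LCS(x,y)$ for the largest length of a string that can be obtained from both $x$ and $y$ by deleting symbols.

For strings of length at most $n$, dynamic programming finds the LCS in time $O(n^2)$, and the exponent is optimal under the Strong Exponential Time Hypothesis \cite{ABW15,BK15}. For binary strings, counting zeros and ones gives a $\frac12$-approximation. Rubinstein and Song \cite{RS20} were the first to improve on this factor in truly subquadratic time. They treated strings of equal length, by a reduction to approximate edit distance. Akmal and Vassilevska Williams \cite{AV21} extended their case analysis to certain imbalanced strings of different lengths. He and Li then solved the general problem.

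\begin{theorem}[\cite{HL23}]\label{thm:hl}
For every $\eps>0$ there is a $\delta>0$ such that the LCS of any two binary strings of length at most $n$ can be $(\frac12+\delta)$-approximated deterministically in time $O(n^{1+\eps})$.
\end{theorem}

The only proof we know of is the original one, which has several layers. It reduces to the case where the shorter string is balanced, using \cite{AV21}. It then divides an optimal alignment into rectangles. Oblong rectangles are handled by a structure lemma that classifies strings by their oscillations. Nearly square rectangles are passed to the algorithm of \cite{RS20}, and from there to a constant-factor approximation of edit distance \cite{BR20,KS20,AN20}. These edit distance algorithms are intricate and, unlike the reductions to them, randomized. It is natural to ask whether they are needed.

\begin{question}\label{q:main}
Does Theorem~\ref{thm:hl} have a direct proof that avoids edit distance?
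\end{question}

We answer Question~\ref{q:main} with a short proof of a stronger statement.

\begin{theorem}\label{thm:main}
There are absolute constants $A,\delta>0$ and a deterministic algorithm that, given binary strings $x$ and $y$ of arbitrary lengths at most $n$, finds a common subsequence of length at least $(\frac12+\delta)\LCS(x,y)$ in time $O(n\log^A n)$.\footnote{The proof gives time $O(n\log^A(2+\min(|x|,|y|)))$, so it also recovers the refined bound $O(n\cdot\min(|x|,|y|)^\eps)$ of \cite{HL23}.}
\end{theorem}

We obtain $\delta=2^{-44}$. The exponent $A$ and the implied constant are enormous, so the algorithm is not practical. The only outside result used to estimate the length, and hence to prove Theorem~\ref{thm:hl}, is Pinsker's inequality. Printing the subsequence also uses fast multiplication.

Like He and Li, we draw on the ideas behind the following bound for deletion codes.

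\begin{theorem}[\cite{GHL22}]\label{thm:ghl}
For some absolute constants $A,\delta>0$ and all large $n$, any $2^{\log^A n}$ binary strings of length $n$ include two whose LCS is at least $(\frac12+\delta)n$.
\end{theorem}

Several ideas below come from Guruswami, He, and Li \cite{GHL22}: measuring position by the number of ones, switching to zeros in zero-rich stretches, shifting one string at random, and finding a regular scale by an entropy increment. (Regularity for strings goes back to \cite{APP13}.) Our green and blue types are named after their Green and Blue--Yellow strategies. From \cite{HL23} we take the use of quickly testable properties that survive insertions, and the chaining of certified pieces by dynamic programming, which also appears in \cite{CDGKS20}.

What is new is the form of the properties. In \cite{HL23}, one input has a property $P_t$ and the other has a different property $Q_t$. The resulting matching consumes much more of the second string than of the first, which is why nearly square rectangles need another algorithm. We ask both inputs for the \emph{same} property. It involves a single scale, it survives insertions, and its matching advances through both strings in step. This removes the distinction between square and oblong rectangles, the calls to edit distance, and the reduction to balanced inputs. Theorem~\ref{thm:ghl} also follows in a few lines.

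Recent approximation schemes do not appear to imply Theorem~\ref{thm:hl}. The LCS scheme of Mao and Rubinstein \cite{MR26} is randomized and takes time $n^2/2^{\log^{\Omega(1)}n}$. The almost-linear time scheme for edit distance announced in \cite{OAI26} is also randomized, and its error can exceed the LCS when the input lengths are far apart.

Over unrestricted alphabets, a deterministic near-linear time algorithm is known with approximation ratio $O(n^{3/4}\log n)$ \cite{BGK25}. For small alphabets, the reduction of \cite{AV21} turns Theorem~\ref{thm:main} into the following.

\begin{corollary}\label{cor:q}
For every $q\ge2$, the LCS of two $q$-ary strings of length at most $n$ can be $\frac{1+2\delta}{q}$-approximated deterministically in time $O(q^2n\log^A n)$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We write $\log$ for the base-two logarithm. Throughout, we fix the constants
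\[
\gamma=2^{-8},\qquad D=16/\gamma^2=2^{20},\qquad R=4D^2=2^{42},\qquad \eta=1/R .
\]

\paragraph{Strings}
Strings are binary. A string $s$ has $0(s)$ zeros and $1(s)$ ones, and $s_{[i,i']}$ is its substring in positions $i+1,\dots,i'$. To \emph{cut} $s$ into $T$ parts is to write it as a concatenation $s_1\cdots s_T$ of strings. If $s$ is a subsequence of $s'$, then every cut of $s$ \emph{lifts} to a cut $s'=s'_1\cdots s'_T$ in which $s_i$ is a subsequence of $s'_i$. A property of strings is \emph{hereditary} if it is preserved by inserting bits.

\paragraph{Algorithms}
We work on a word RAM with $O(\log n)$-bit words. Let
\[
\Trivial(s,t)=\max\big(\min(0(s),0(t)),\ \min(1(s),1(t))\big).
\]
A common subsequence of $s$ and $t$ has at most $\Trivial(s,t)$ copies of each bit. Thus $\Trivial(s,t)\le\LCS(s,t)\le2\,\Trivial(s,t)$.

\paragraph{Entropy}
For probability vectors $p,p'$ with $d$ coordinates, let $H(p)=-\sum_ip(i)\ln p(i)\in[0,\ln d]$ and $\KL(p\|p')=\sum_ip(i)\ln(p(i)/p'(i))$. If $\bar p$ is the average of $p_1,\dots,p_R$, then expanding the definitions gives
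\begin{equation}\label{eq:entropy}
\frac1R\sum_{a=1}^R\KL(p_a\|\bar p)=H(\bar p)-\frac1R\sum_{a=1}^RH(p_a).
\end{equation}
Pinsker's inequality \cite[Lemma 11.6.1]{CT06} states that $\KL(p\|p')\ge2(p(E)-p'(E))^2$ for every set $E$ of coordinates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof sketch}

Let $m=\Trivial(x,y)$. The answer $m$ is good enough unless $x$ and $y$ have a common subsequence $z$ with nearly $m$ zeros and nearly $m$ ones. We cannot find $z$, but every hereditary property of $z$ holds for both $x$ and $y$. So we look for hereditary properties that force a long common subsequence between any two strings sharing them.

Cut two strings into \emph{slots} with $\ell$ ones each, and pair slot $i$ of the first with slot $i+\sigma$ of the second, for a random shift $\sigma$. Matching the ones earns $\ell$ per pair, which is the trivial rate. There are two ways to do better.
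\begin{itemize}
\item \emph{Green: earn more per pair.} Suppose a constant fraction of the slots have noticeably more than $\ell$ zeros. Then a constant fraction of the pairs consist of two such slots, and there we match zeros instead.
\item \emph{Blue: make more pairs.} Suppose a few slots hold a large surplus of zeros, while most others have nearly $\ell$ zeros or more. Split the rich slots into slots with $\ell$ zeros each, until the number of slots has grown by a factor $1+\gamma$. A pair earns less than $\ell$ only when a slot short of ones meets a slot short of zeros. Both shortages are $O(\gamma)$ on average, so we lose $O(\gamma^2)$ and gain $\gamma$.
\end{itemize}
Either condition says that a string can be cut into a prescribed number of slots with a large average score. This is hereditary, and it can be tested approximately by repeated halving.

It remains to see that one of the conditions applies to $z$. Let $r$ be the ratio of zeros to ones in a block of $z$ with $\ell$ ones. Let $A_\ell$ and $B_\ell$ be the averages of $\min(r,1)$ and $\min(r,2)$. We may assume $A_\ell\approx1$ for large $\ell$, since otherwise taking the majority bit of each long block already wins. Consider the scale at which $A_\ell$ crosses $1-5\gamma$. If $B_\ell-A_\ell$ is large there, then $z$ is green. If not, the inequality $A_{2\ell}\le B_\ell$ shows that both averages are close to $1-5\gamma$, and then $z$ is blue.

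A shift wastes the ends of the strings, so it must be short, and the slot statistics must therefore hold locally. An entropy argument cuts $z$ into $\polylog m$ pieces within which this is true. A dynamic program then finds the best sequence of properties that $x$ and $y$ share.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hereditary Structure Lemma}\label{sec:struct}

This section proves the one lemma that the algorithm needs. Section~\ref{sec:alg} uses only its statement.

\subsection{Hereditary Structure Lemma Statement}

\begin{lemma}[Hereditary Structure Lemma]\label{lem:struct}
There is a constant $m_0$ such that, for every integer $m\ge m_0$, one can compute in time $\polylog m$ an integer $u\ge m/\polylog m$ and a list $\cC$ of $O(\log^2m)$ \emph{certificates}. Each $c\in\cC$ has a value $\val(c)$, which is a positive multiple of $u$, and two string properties, \emph{satisfying} $c$ and \emph{weakly satisfying} $c$. The following hold.
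\begin{enumerate}
\item Satisfying $c$ is hereditary, and it implies weakly satisfying $c$.
\item If $s$ and $t$ both weakly satisfy $c$, then $\LCS(s,t)\ge\val(c)$.
\item Given $c$ and a string $s$ of length at most $n$, one can compute in time $O(n\log^4m)$ a table of entries $\nxt^s_c(i)\in\{i,\dots,|s|\}\cup\{\infty\}$, for $0\le i\le|s|$, such that
\begin{enumerate}
\item if $\nxt^s_c(i)=i'<\infty$, then $s_{[i,i']}$ weakly satisfies $c$;
\item if $s_{[i,i']}$ satisfies $c$, then $\nxt^s_c(i)\le i'$.
\end{enumerate}
\item Every string $z$ with $0(z),1(z)\ge(1-\eta)m$ contains disjoint substrings that satisfy certificates of total value at least $(1+\eta)m$.
\end{enumerate}
\end{lemma}

\subsection{Types and certificates}

Let $L=\lceil R^2\ln(3\log m)\rceil$. Then $R^{L+3}=(\log m)^{O(1)}$, which is at most $m$ for all $m\ge m_0$ if $m_0$ is large enough. Let $u$ be the largest power of two with $R^{L+3}u\le m$.

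For a positive integer $\ell$ and a string $s$, put $r=0(s)/\ell$. The \emph{green score} and the \emph{blue score} of $s$ are
\[
g_\ell(s)=\begin{cases}\min(r,2)-\min(r,1)&\text{if }1(s)\ge\ell,\\-\infty&\text{otherwise,}\end{cases}
\qquad
b_\ell(s)=\begin{cases}\min(r,1)&\text{if }1(s)\ge\ell,\\0&\text{if }1(s)<\ell\le0(s),\\-\infty&\text{otherwise.}\end{cases}
\]
Finite scores lie in $[0,1]$, and inserting bits never lowers a score.

\begin{definition}\label{def:type}
A \emph{type} $\tau$ consists of a color, a \emph{width} $w$, and a \emph{scale} $\ell$. Here $w$ and $\ell$ are powers of two with $Ru\le w\le m$ and $1\le\ell\le\gamma w$. The type determines a score $f$, an integer $T$, and a threshold $\theta$:
\[
(f,T,\theta)=\begin{cases}(g_\ell,\ w/\ell,\ \gamma)&\text{if $\tau$ is green,}\\
(b_\ell,\ (1+\gamma)w/\ell,\ 1-10\gamma)&\text{if $\tau$ is blue.}\end{cases}
\]
A string \emph{has type $\tau$} if it can be cut into $T$ parts, called \emph{slots}, whose average score is at least $\theta$. It \emph{weakly has type $\tau$} if this holds with $\theta-\gamma/2$ in place of $\theta$.
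\end{definition}

\begin{definition}\label{def:cert}
The list $\cC$ contains the following certificates.
\begin{enumerate}
\item The two \emph{constant certificates} $0^u$ and $1^u$, each of value $u$. A string satisfies one, and equally weakly satisfies it, if it contains it as a subsequence.
\item For each type $\tau$ of width $w$ and each integer $k$ with $D<k\le R$, a certificate $(\tau,k)$ of value $(1+\frac1D)(k-D)w$. A string (weakly) satisfies it if it can be cut into $k$ parts, called \emph{windows}, each of which (weakly) has type $\tau$.
\end{enumerate}
\end{definition}

There are $O(\log^2m)$ certificates, and their values are multiples of $u$ because $Du$ divides $w$. Since cuts lift and scores are monotone, having a type and satisfying a certificate are hereditary. Thus item 1 of Lemma~\ref{lem:struct} holds.

\subsection{Hereditary structure lemma ingredients}

We start with items 2 and 3. Both are immediate for constant certificates, where $\nxt^s_c(i)$ is the position of the $u$th copy of the relevant bit after position $i$. The first lemma is the random shift.

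\begin{lemma}\label{lem:shift}
If $s$ and $t$ weakly satisfy $c=(\tau,k)$, then $\LCS(s,t)\ge\val(c)$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_{kT}$ and $t_1,\dots,t_{kT}$ be the slots of the two strings, in order. All of them have finite scores. Define
\[
K(i,j)=\begin{cases}\ell\,\big(1+f(s_i)f(t_j)\big)&\text{if $\tau$ is green,}\\
\ell\,\big(1-(1-f(s_i))(1-f(t_j))\big)&\text{if $\tau$ is blue.}\end{cases}
\]
We claim that $0\le K(i,j)\le\Trivial(s_i,t_j)$. In the green case both slots have at least $\ell$ ones. If both scores are positive, then both slots also have at least $\ell(1+\min(f(s_i),f(t_j)))\ge K(i,j)$ zeros. In the blue case the claim is clear if both slots have at least $\ell$ ones. Otherwise, say $1(s_i)<\ell$. Then $0(s_i)\ge\ell$ and $f(s_i)=0$, so $K(i,j)=\ell f(t_j)\le\min(0(s_i),0(t_j))$.

Fix one window of $s$ and one window of $t$. The average of $K$ over their $T^2$ pairs of slots is obtained by substituting the two average scores into the formula for $K$. It is at least $\ell(1+\gamma^2/4)$ in the green case, and at least $\ell(1-(10.5\gamma)^2)\ge\ell(1-\gamma/2)$ in the blue case. In these two cases $T\ell$ equals $w$ and $(1+\gamma)w$, respectively. Since $(1+\gamma)(1-\gamma/2)\ge1+\gamma^2/4=1+4/D$, the sum of $K$ over the $T^2$ pairs is always at least $(1+4/D)wT$.

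For $\sigma=1,\dots,DT$, pairing $s_i$ with $t_{i+\sigma}$ shows that
\[
S_\sigma:=\sum_{i=1}^{kT-\sigma}K(i,i+\sigma)\le\LCS(s,t).
\]
If $1\le a\le k-D$ and $1\le d\le D-1$, then each slot of window $a$ of $s$ is paired with each slot of window $a+d$ of $t$ under one of these shifts. Averaging over the shifts gives
\[
\max_\sigma S_\sigma\ge\frac{(k-D)(D-1)(1+4/D)wT}{DT}\ge\Big(1+\frac1D\Big)(k-D)w.\qedhere
\]
\end{proof}

The second lemma tests certificates. It rounds the scores in a dynamic program, as in the standard approximation scheme for knapsack.

\begin{lemma}\label{lem:test}
Item 3 of Lemma~\ref{lem:struct} holds for $c=(\tau,k)$.
\end{lemma}

\begin{proof}
Let $Q=2(1+\lceil\log T\rceil)/\gamma$, and let $\phi,\phi_1,\phi_2$ range over the grid $\{0,\frac1Q,\dots,1\}$. All tables map $\infty$ to $\infty$. Let $N_{1,\phi}(i)$ be the least $i'\ge i$ with $f(s_{[i,i']})\ge\phi$, or $\infty$ if there is none. This is nondecreasing in $i$, so a scan with two pointers computes the table in time $O(n)$. For $h\ge2$, put $h_1=\lfloor h/2\rfloor$ and $h_2=\lceil h/2\rceil$, and define
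\[
N_{h,\phi}(i)=\min\big\{N_{h_2,\phi_2}(N_{h_1,\phi_1}(i)):\ h_1\phi_1+h_2\phi_2\ge h\phi\big\}.
\]
Starting from $h=T\le2m$, each level of this recursion involves at most two values of $h$. So the tables $N_{T,\phi}$ take time $O(nQ^3\log T)=O(n\log^4m)$ in total. They have two properties.
\begin{enumerate}
\item[(i)] If $N_{h,\phi}(i)=i'<\infty$, then $s_{[i,i']}$ can be cut into $h$ slots of average score at least $\phi$.
\item[(ii)] If $s_{[i,i']}$ can be cut into $h$ slots of average score $\alpha\ge0$, then $N_{h,\phi}(i)\le i'$ for some $\phi\ge\alpha-(1+\lceil\log h\rceil)/Q$.
\end{enumerate}
Both follow by induction on $h$, and (i) is immediate. For (ii) with $h=1$, round $\alpha$ down to the grid. For $h\ge2$, apply (ii) to the first $h_1$ slots. This gives $\phi_1$ such that $j=N_{h_1,\phi_1}(i)$ is at most their right endpoint. Extend the next slot to the left as far as $j$, which does not lower its score. Then apply (ii) to the last $h_2$ slots to get $\phi_2$, and round $(h_1\phi_1+h_2\phi_2)/h$ down to get $\phi$. The rounding costs at most $1/Q$, and $\lceil\log h_1\rceil\le\lceil\log h_2\rceil=\lceil\log h\rceil-1$. This proves (ii).

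Now let $N(i)=\min\{N_{T,\phi}(i):\phi\ge\theta-\gamma/2\}$. By (i), if $N(i)$ is finite then $s_{[i,N(i)]}$ weakly has type $\tau$. By (ii) and heredity, if $i\le j$ and $s_{[j,j']}$ has type $\tau$, then $N(i)\le j'$. Applying these two facts window by window shows that we may take $\nxt^s_c$ to be the $k$-fold composition of $N$.
\end{proof}

We turn to item 4. Let $z$ be a string whose number of ones, $M$, is a positive multiple of $R^{L+2}u$. For a power of two $\ell\le R^{L+2}u$, the \emph{$\ell$-blocks} of $z$ are obtained by cutting $z$ just after its ones numbered $\ell,2\ell,\dots,M-\ell$. Each has exactly $\ell$ ones, and these partitions are nested. For a block $Y$, let $r(Y)=0(Y)/1(Y)$.

Put $\lambda=Ru$. For $\ell=1,2,4,\dots,\lambda$ and a union $X$ of $\lambda$-blocks, define
\[
A_\ell(X)=\mathbb{E}\min(r(Y),1),\qquad B_\ell(X)=\mathbb{E}\min(r(Y),2),
\]
where $Y$ is a uniformly random $\ell$-block of $X$. Thus $A_\ell(X)$ is the average blue score of the $\ell$-blocks of $X$, and $B_\ell(X)-A_\ell(X)$ is their average green score. The ratio of a $2\ell$-block is the mean of the ratios $r,r'$ of its two halves. By concavity, $A_\ell(X)$ and $B_\ell(X)$ are therefore nondecreasing in $\ell$. Also $\min(r+r',2)\le\min(r,2)+\min(r',2)$, so
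\begin{equation}\label{eq:step}
A_{2\ell}(X)\le B_\ell(X)\qquad\text{for }\ell<\lambda.
\end{equation}

Let $w\in\{R^2u,R^3u,\dots,R^{L+1}u\}$. A $w$-block $W$ is \emph{regular} if the $Rw$-block $P$ containing it satisfies
\[
|A_\ell(W)-A_\ell(P)|\le\gamma/2\quad\text{and}\quad|B_\ell(W)-B_\ell(P)|\le\gamma/2\qquad\text{for all }\ell\le\lambda.
\]

\begin{lemma}\label{lem:regular}
For one of these $L$ values of $w$, at most an $\eta$ fraction of the $w$-blocks are irregular.
\end{lemma}

\begin{proof}
The points
\[
A_1(X)\le A_2(X)\le\dots\le A_\lambda(X)\le1+B_1(X)\le1+B_2(X)\le\dots\le1+B_\lambda(X)
\]
divide $[0,3]$ into $2\log\lambda+3\le3\log m$ gaps. The gap lengths, divided by $3$, form a probability vector $p_X$. It is an affine function of the points, so $p_P$ is the average of $p_W$ over the $w$-blocks $W$ of $P$.

Let $H_w\in[0,\ln(3\log m)]$ be the average of $H(p_W)$ over all $w$-blocks. The $L$ differences $H_{Rw}-H_w$ telescope, so one of them is at most $\ln(3\log m)/L\le\eta^2$. By \eqref{eq:entropy}, this difference is the average of $\KL(p_W\|p_P)$ over all $w$-blocks $W$. If $W$ is irregular, then some partial sum of $p_W$ differs from that of $p_P$ by more than $\gamma/6$. Pinsker's inequality then gives $\KL(p_W\|p_P)\ge\gamma^2/18\ge\eta$. The lemma follows from Markov's inequality.
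\end{proof}

\begin{lemma}\label{lem:type}
Let $P$ be an $Rw$-block with $A_\lambda(P)\ge1-\gamma$. Then all regular $w$-blocks of $P$ have a common type of width $w$.
\end{lemma}

\begin{proof}
Let $W$ be any regular $w$-block of $P$. Every scale $\ell\le\lambda$ is allowed, since $\lambda\le\gamma w$. We use the following criterion.
\begin{itemize}
\item[$(*)$] Suppose $A_\ell(W)\ge1-8\gamma$. Suppose also that, after cutting $W$ into $\ell$-blocks, we can make $\gamma w/\ell$ further cuts so that every part has at least $\ell$ ones or at least $\ell$ zeros. Then $W$ has the blue type of width $w$ and scale $\ell$.
\end{itemize}
Indeed, the $\ell$-blocks have total blue score at least $(1-8\gamma)w/\ell$. At most $\gamma w/\ell$ of them are cut, and each of these loses at most $1$. So the $(1+\gamma)w/\ell$ parts have average score at least $(1-9\gamma)/(1+\gamma)\ge1-10\gamma$.

Suppose first that $A_1(P)\ge1-5\gamma$. Then $A_1(W)\ge1-8\gamma\ge\gamma$, so at least $\gamma w$ of the $1$-blocks of $W$ contain a zero. Each such block can be cut into two nonempty parts, and $(*)$ applies with $\ell=1$.

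Otherwise, by the hypothesis on $A_\lambda(P)$ and \eqref{eq:step}, there is a scale $\ell<\lambda$, depending only on $P$, with
\[
A_\ell(P)<1-5\gamma\le A_{2\ell}(P)\le B_\ell(P).
\]

\textbf{Case 1: $B_\ell(P)-A_\ell(P)\ge2\gamma$.} Then $B_\ell(W)-A_\ell(W)\ge\gamma$. Taking its $\ell$-blocks as slots shows that $W$ has the green type of width $w$ and scale $\ell$.

\textbf{Case 2: $B_\ell(P)-A_\ell(P)<2\gamma$.} Then $A_\ell(P)>1-7\gamma$ and $B_\ell(P)<1-3\gamma$. Hence $A_\ell(W)\ge1-8\gamma$, and a random $\ell$-block $Y$ of $W$ satisfies
\[
\mathbb{E}\max(r(Y)-2,0)=r(W)-B_\ell(W)\ge A_\lambda(W)-B_\ell(W)\ge A_\lambda(P)-B_\ell(P)-\gamma\ge\gamma.
\]
An $\ell$-block of ratio $r>2$ can be cut into $\lfloor r\rfloor$ parts with at least $\ell$ zeros each, using $\lfloor r\rfloor-1\ge r-2$ cuts. So at least $\gamma w/\ell$ such cuts are available in $W$. We make exactly that many and apply $(*)$.
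\end{proof}

\subsection{Proof of the Hereditary Structure Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:struct}]
Only item 4 remains. By heredity, it suffices to prove its conclusion for a subsequence of $z$. Delete fewer than $R^{L+2}u\le\eta m$ ones so that $M=1(z)$ becomes a multiple of $R^{L+2}u$. Now $M\ge(1-2\eta)m$ and $0(z)\ge(1-\eta)m$.

\textbf{Case 1: $A_\lambda(z)\le1-4\eta$.} The majority bit of a $\lambda$-block $Y$ occurs $0(Y)+\lambda(1-\min(r(Y),1))$ times. Summed over all $\lambda$-blocks, this is at least $0(z)+4\eta M$. In each block, divide these occurrences into consecutive groups of $u$, discarding fewer than $u=\eta\lambda$ of them. Each group spans a substring satisfying a constant certificate. The total value is at least
\[
0(z)+3\eta M\ge(1-\eta)m+3\eta(1-2\eta)m\ge(1+\eta)m.
\]

\textbf{Case 2: $A_\lambda(z)>1-4\eta$.} Take $w$ from Lemma~\ref{lem:regular}. Discard the $Rw$-blocks $P$ with $A_\lambda(P)<1-\gamma$. By Markov's inequality applied to $1-A_\lambda(P)\ge0$, they form at most a $4\eta/\gamma$ fraction of all $Rw$-blocks.

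Consider a remaining block $P$, and let $k$ be the number of its regular $w$-blocks. They share a type $\tau$ by Lemma~\ref{lem:type}. If $k>D$, then their concatenation satisfies $(\tau,k)$, and by heredity so does $P$. If $k\le D$, we take no certificate from $P$. Either way, $P$ contributes value at least $(1+\frac1D)(k-D)w$.

Over the remaining blocks, the terms $kw$ sum to at least $(1-4\eta/\gamma-\eta)M$, and the terms $Dw$ sum to at most $D\eta M$. Since $M\ge(1-2\eta)m$ and $(4/\gamma+D+3)\eta\le2D\eta=\frac1{2D}$, the total value is at least
\[
\Big(1+\frac1D\Big)\Big(1-\frac1{2D}\Big)m\ge(1+\eta)m.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Near-linear time algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} searches for a valuable sequence of certificates common to $x$ and $y$. An entry $\DP[v][i]=j$ records that value $v$ has been collected from the prefixes $x_{[0,i]}$ and $y_{[0,j]}$.

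\begin{algorithm}[ht]
\caption{$\mathsf{ApproxLCS}$}\label{alg:main}
\KwIn{Binary strings $x,y$ with $m=\Trivial(x,y)\ge m_0$}
\KwOut{A lower bound on $\LCS(x,y)$}
Compute $u$, $\cC$, and all tables $\nxt^x_c$ and $\nxt^y_c$ from Lemma~\ref{lem:struct}\;
$\DP[v][i]\gets\infty$ for all multiples $v$ of $u$ in $[0,2m]$ and all $0\le i\le|x|$\;
$\DP[0][0]\gets0$\;
\For{$v=0,u,2u,\dots,\lfloor2m/u\rfloor u$}{
  \For{all $c\in\cC$ and all $i$ with $\DP[v][i]<\infty$}{
    $v'\gets v+\val(c)$,\quad $i'\gets\nxt^x_c(i)$,\quad $j'\gets\nxt^y_c(\DP[v][i])$\;
    \If{$i'$ and $j'$ are finite}{
      $\DP[v'][i']\gets\min(\DP[v'][i'],j')$\label{line:update}\;
    }
  }
}
\Return the maximum of $m$ and all $v$ for which some $\DP[v][i]$ is finite\;
\end{algorithm}

\subsection{Runtime}

There are $O(\log^2m)$ tables, each computed in time $O(n\log^4m)$. The array has $O(nm/u)$ entries, and each is processed in time $O(\log^2m)$. Since $m/u\le\polylog m$, the total time is $n\polylog m$.

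\subsection{Correctness proof}

\begin{lemma}\label{lem:sound}
The output of Algorithm~\ref{alg:main} is at most $\LCS(x,y)$.
\end{lemma}

\begin{proof}
We claim that $\LCS(x_{[0,i']},y_{[0,j']})\ge v'$ whenever Line~\ref{line:update} is reached. Write $j=\DP[v][i]$. By induction, $\LCS(x_{[0,i]},y_{[0,j]})\ge v$. By items 3(a) and 2 of Lemma~\ref{lem:struct}, $\LCS(x_{[i,i']},y_{[j,j']})\ge\val(c)$. Concatenating the two common subsequences proves the claim. In particular $v'\le2m$, so the update stays inside the array. The lemma follows, since also $m\le\LCS(x,y)$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\LCS(x,y)\ge(2-\eta)m$, then the output of Algorithm~\ref{alg:main} is at least $(1+\eta)m$.
\end{lemma}

\begin{proof}
Let $z$ be a longest common subsequence. It has at most $m$ copies of each bit, and hence at least $(1-\eta)m$ copies of each bit. Let $c_1,\dots,c_d$ be the certificates given by item 4 of Lemma~\ref{lem:struct}, from left to right, and put $v_a=\val(c_1)+\dots+\val(c_a)$. By heredity, we can cut $x$ at positions $0=i_0\le\dots\le i_d$ and $y$ at positions $0=j_0\le\dots\le j_d$ so that the $a$th part of each satisfies $c_a$.

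We show by induction on $a$ that $\DP[v_a][i]\le j_a$ for some $i\le i_a$ when row $v_a$ is processed. This is clear for $a=0$. Given such an $i$ for some $a<d$, let $j=\DP[v_a][i]$. By heredity, $x_{[i,i_{a+1}]}$ and $y_{[j,j_{a+1}]}$ satisfy $c_{a+1}$. By item 3(b), the update for $c_{a+1}$ has $i'\le i_{a+1}$ and $j'\le j_{a+1}$, which completes the induction. So the output is at least $v_d\ge(1+\eta)m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Putting it all together}

\begin{proof}[Proof of Theorems~\ref{thm:hl} and~\ref{thm:main}]
Let $\delta=\eta/4=2^{-44}$, and compute $m=\Trivial(x,y)$. If $m<m_0$, we solve the problem exactly in time $O(n)$ by trying each of the $O(1)$ strings of length at most $2m$.

Otherwise we run Algorithm~\ref{alg:main}. Its output is at most $\LCS(x,y)$ by Lemma~\ref{lem:sound}. If $\LCS(x,y)<(2-\eta)m$, the output is at least $m\ge(\frac12+\delta)\LCS(x,y)$. If not, then by Lemma~\ref{lem:complete} it is at least $(1+\eta)m\ge(\frac12+\delta)\LCS(x,y)$. The time is $n\polylog m$. This proves Theorem~\ref{thm:hl}.

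It remains to print a common subsequence at least as long as the output, which is easy if the output is $m$. Otherwise, back-pointers in $\DP$ and in the tables of Lemma~\ref{lem:test} recover at most $2m/u$ certificates, with their substrings and slots. A constant certificate is itself the required subsequence. For a certificate $(\tau,k)$, we need the best shift in Lemma~\ref{lem:shift}. The scores are multiples of $1/\ell$, so
\[
\ell S_\sigma=\ell^2(kT-\sigma)\pm\sum_i\alpha_i\beta_{i+\sigma}
\]
for known integers $\alpha_i,\beta_j\in[0,\ell]$, with the sign given by the color. The sums on the right are coefficients of one product of integer polynomials of degree $O(m)$. Fast multiplication \cite{SS71} computes this product deterministically in time $m\polylog m$. We choose $\sigma$ maximizing $S_\sigma$ and print a longest constant common subsequence of each pair $s_i,t_{i+\sigma}$. The total time is still $n\polylog m$.
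\end{proof}

The other two statements from the introduction follow quickly.

\begin{proof}[Proof of Corollary~\ref{cor:q}]
As in \cite{AV21}, restrict the inputs to each pair of symbols, apply Theorem~\ref{thm:main}, and keep the best result. The two most frequent symbols of a longest common subsequence make up at least a $2/q$ fraction of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ghl}]
Let $m=\lceil n/2\rceil$. If a string of length $n$ has fewer than $(1-\eta)m$ copies of some bit, label it with the other bit. Otherwise, label it with its sequence of certificates from item 4 of Lemma~\ref{lem:struct}, keeping at most the first $\lceil2m/u\rceil$ of them. The total value is still at least $(1+\eta)m$. There are $2^{\polylog n}$ labels. Two strings with the same label have LCS at least $(1+\eta)n/2-1$, by counting bits in the first case and by items 1 and 2 in the second.
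\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and open questions}

The proof suggests three questions.
\begin{itemize}
\item Can the factor $\frac12$ be beaten in linear time? Our large power of $\log n$ comes from Lemma~\ref{lem:regular}, which may cut $z$ into many pieces. Computing the tables costs only $O(n\log^6n)$.
\item How large can the gain in item 4 of Lemma~\ref{lem:struct} be made? We chose the constants for convenience. Better scores would improve both the approximation factor and the constant in Theorem~\ref{thm:ghl}.
\item Can a deterministic near-linear time algorithm beat the factor $2-\sqrt2$? He and Li \cite{HL23} point to this value as a likely limit for methods based on deletion codes, because of the construction in \cite{BGH17}. Our method is of that kind, since it guarantees a common subsequence for all strings that share a short label.
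\end{itemize}

\end{document}
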